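\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[mathscr]{euscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\CG}{{\mathfrak C}}
\newcommand{\ks}{{\mathscr K}}
\newcommand{\GaO}{\Gamma^{(0)}}
\newcommand{\isG}{{\mathscr J}(\Gamma)}
\newcommand{\spec}{{\rm Spec}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title[Spectral continuity: an elementary proof]{Spectral continuity for aperiodic quantum systems.\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why do spectra converge when the underlying dynamical systems do? Beckus, Bellissard and De~Nittis proved that the spectrum of a normal element of the twisted $C^\ast$-algebra of an amenable groupoid depends continuously on the closed invariant set to which the element is restricted. A short proof of their theorem is given here, in the same generality, starting from the definition of amenability. The norm of a positive convolution operator is shown to be the growth rate of the supremum of its convolution powers, uniformly in the invariant set. Each such supremum is continuous by the definition of the Hausdorff topology. Continuous fields, exact sequences and the full $C^\ast$-algebra are not needed.
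\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
\label{sect-intro}

\noindent The spectrum of an aperiodic Hamiltonian is often computed by replacing the underlying structure by a nearby one, for instance a periodic one. The main theorem of Beckus, Bellissard and De~Nittis \cite[Theorem~3]{BBdN18} justifies this practice in every dimension, with or without a magnetic field. The purpose of this note is to give an elementary proof of it. Beyond the construction of the reduced groupoid $C^\ast$-algebra, which is needed to state the theorem, the tools are Fubini's theorem, the inequalities of Cauchy-Schwarz and Jensen, and the functional calculus.

 \subsection{From Convolution Powers to Spectra: a Strategy}

\noindent Continuity of spectra follows from continuity of norms by a classical argument \cite{Ka51,BB16}. The difficulty is that an operator norm involves vectors of arbitrarily large support, while the Hausdorff topology gives only local information. On the other hand, the largest value of a continuous kernel of finite range is a local quantity, and its continuity is immediate. The strategy is to compare the norm of a positive operator $T$ with the $n$-th root of the largest value of the kernel of $T^n$. Amenability allows the norm to be tested, up to $\epsilon$, on vectors whose support has volume at most some constant $C$. For such vectors the comparison costs only a factor $C^{1/n}$, which tends to $1$.

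 \subsection{The Case of Group Actions}

\noindent As an illustration, let a countable amenable group $G$ act on a compact metric space $X$. A function $b\in\Cc_c(X\times G)$ defines operators of finite range on $\ell^2(G)$ by
$$(H_x\psi)(k)=\sum_{l\in G} b(k^{-1}x,l)\,\psi(kl)\,,\qquad x\in X\,.$$
If these are self-adjoint, Theorem~\ref{th-radius} below says that
$$\sup_{x\in Y}\|H_x\|=\lim_{n\to\infty}\;\max_{x\in Y,\;k\in G}
  \big|\langle\delta_e|H_x^{2n}\delta_k\rangle\big|^{1/2n}\,,$$
uniformly over the non-empty closed invariant sets $Y\subseteq X$. For fixed $n$, only finitely many continuous functions of $x$ occur on the right. Hence the left side is a uniform limit of continuous functions of $Y$.

 \subsection{The General Case}

\noindent As in \cite{BBdN18}, a groupoid $\Gamma$ is {\em handy} if it is locally compact, Hausdorff and second countable, with compact unit space $\GaO$ and open range and source maps $r,s$. Its reduced $C^\ast$-algebra $\CG^\ast_{red}(\Gamma,\sigma)$ is built from a Haar system $\mu$ and a normalized $2$-cocycle $\sigma$, which are arbitrary and fixed throughout. Let $\isG$ be the space of non-empty closed invariant subsets of $\GaO$ and $\ks(\CM)$ the space of non-empty compact subsets of $\CM$, both with the Hausdorff topology.

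\vspace{.1cm}

\noindent For $M\in\isG$, the restriction of $f\in\CG^\ast_{red}(\Gamma,\sigma)$ to the subgroupoid $\Gamma_M=r^{-1}(M)$ is denoted by $f_M$. The convention for spectra is that of \cite[Section~5.4]{BBdN18}: if $\CG^\ast_{red}(\Gamma,\sigma)$ has no unit, then one is adjoined, and $0$ belongs to $\spec(f_M)$ for every $M$.

\begin{theo}[\cite{BBdN18}]
\label{th-main}
Let $\Gamma$ be handy and amenable, and let $f\in\CG^\ast_{red}(\Gamma,\sigma)$ be normal. Then $\Sigma_f(M)=\spec(f_M)$ defines a continuous map $\Sigma_f:\isG\to\ks(\CM)$.
\end{theo}

\noindent For $a\in\Cc_c(\Gamma)$, let $a^n$ be the $n$-th twisted convolution power, and set
$$|a|_M=\max_{\gamma\in\Gamma_M}|a(\gamma)|\,.$$
Theorem~\ref{th-main} will be deduced from the following formula.

\begin{theo}
\label{th-radius}
Let $\Gamma$ be handy and amenable, and let $a=b^\ast b$ with $b\in\Cc_c(\Gamma)$. Then
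$$\|a_M\|=\lim_{n\to\infty}|a^n|_M^{1/n}\qquad\text{uniformly in } M\in\isG\,.$$
\end{theo}

\noindent Section~\ref{sect-remind} recalls the definitions. The whole proof is contained in Sections~\ref{sect-radius} and~\ref{ssect-spec}. Section~\ref{ssect-beyond} is a complement, which treats the extension to non-amenable groupoids mentioned in \cite[Remark~1]{BBdN18}.

 \subsection{Earlier Work: a Review}

  \subsubsection{Continuous Fields}

\noindent The proof in \cite{BBdN18} (see also \cite{Bec16} and the survey \cite{Bec26}) follows Rieffel \cite{Ri89} and Landsman and Ramazan \cite{LR01}. The groupoids $\Gamma_M$ are assembled into a tautological groupoid, whose algebra is a module over $\Cc(\isG)$. A study of its ideals yields an exact sequence, and thereby the upper semi-continuity of the full norms. A separate argument gives the lower semi-continuity of the reduced norms. The two are joined by the theorem that full and reduced norms agree for amenable groupoids \cite{AR00,BH14}, whose usual proof requires the disintegration of representations. None of these steps is used or reproved in the present proof of Theorem~\ref{th-main}.

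  \subsubsection{Cutoff Functions}

\noindent Cutting off approximate eigenvectors is an established way to compare spectra, see \cite{AMS90,BBC19}. The closest work in this direction is by Beckus and Takase \cite{BT21}. They give a direct proof of spectral continuity for kernel operators over actions of unimodular amenable groups, without a cocycle, and obtain rates of convergence under further assumptions. No rates are sought here.

\vspace{.1cm}

\noindent That a norm can be tested on vectors of bounded support is the {\em operator norm localization} of Chen, Tessera, Wang and Yu \cite{CTWY08}; see \cite{FH25} for a version on Abelian phase spaces. The averaging identity in eq.~\eqref{eq-average} below is the groupoid form of the one by which Sako \cite[Theorem~4.1]{Sa14}, following Roe \cite[Proposition~11.41]{Ro03}, derives localization from property~A.

  \subsubsection{Convolution Powers}

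\noindent Computing a reduced norm from convolution powers goes back to Kesten \cite{Ke59}; a version for discrete measured groupoids is in \cite{CDFK25}. High moments are also used to control norms in the theory of strong convergence, see \cite{MS24}. The contribution of this note is to combine localization with convolution powers. Localization makes the convergence uniform in $M$, and this gives both semi-continuities at once. No vector has to be moved from one fiber to another, and the estimates involve only the modulus of the kernels. For this reason general groupoids and cocycles require no additional work.

\section{Kernels and Amenability: a Reminder}
\label{sect-remind}

 \subsection{The Reduced $C^\ast$-algebra}

\noindent The following construction is standard \cite[Chapter~II]{Re80}. A Haar system is a family of Radon measures $\mu^x$ with support $\Gamma^x=r^{-1}(x)$ such that, for $u\in\Cc_c(\Gamma)$, the function $x\mapsto\mu^x(u)$ is continuous and
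$$\int u(\gamma^{-1}\eta)\,d\mu^{r(\gamma)}(\eta)=\mu^{s(\gamma)}(u)\,,
\qquad\gamma\in\Gamma\qquad\text{(left invariance)}.$$
In particular, $\sup_x\mu^x(K)<\infty$ for each compact $K\subseteq\Gamma$. A normalized $2$-cocycle is a continuous $\SM^1$-valued function on composable pairs, equal to $1$ on pairs of units, with $\sigma(\gamma,\eta)\sigma(\gamma\eta,\zeta)=\sigma(\gamma,\eta\zeta)\sigma(\eta,\zeta)$. The space $\Aa=\Cc_c(\Gamma)$ is a $\ast$-algebra under
\begin{gather*}
ab(\gamma)=\int\sigma(\eta,\eta^{-1}\gamma)\,a(\eta)\,b(\eta^{-1}\gamma)\,d\mu^{r(\gamma)}(\eta)\,,\\
a^\ast(\gamma)=\overline{\sigma(\gamma,\gamma^{-1})\,a(\gamma^{-1})}\,.
\end{gather*}
The pointwise product is written $a\cdot b$. For $x\in\GaO$, let $\pi_x(a)$ be the integral operator on $\Hh_x=L^2(\Gamma^x,\mu^x)$ with kernel
$$k_a(\gamma,\eta)=\sigma(\gamma,\gamma^{-1}\eta)\,a(\gamma^{-1}\eta)\,,\qquad\gamma,\eta\in\Gamma^x\,.$$
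The cocycle identity and left invariance give
\begin{equation}
\label{eq-kernel}
k_{ab}(\gamma,\eta)=\int k_a(\gamma,\zeta)\,k_b(\zeta,\eta)\,d\mu^x(\zeta)\,,
\qquad k_{a^\ast}(\gamma,\eta)=\overline{k_a(\eta,\gamma)}\,,
\end{equation}
and the Schur test gives
$$\|\pi_x(a)\|\leq\|a\|_{\infty,1}:=\max_{y\in\GaO}\max\{\mu^y(|a|),\mu^y(|a^\ast|)\}\,.$$
So $\pi_x$ is a $\ast$-representation. The algebra $\CG^\ast_{red}(\Gamma,\sigma)$ is the completion of $\Aa$ in the norm $\|a\|=\sup_x\|\pi_x(a)\|$.

 \subsection{Invariant Sets}

\noindent A set $M\subseteq\GaO$ is invariant if $r^{-1}(M)=s^{-1}(M)$. For $M\in\isG$ and $x\in M$, the groupoids $\Gamma_M$ and $\Gamma$ have the same fiber over $x$, so that
$$\|a_M\|=\sup_{x\in M}\|\pi_x(a)\|\,.$$
Hence restriction extends to a $\ast$-homomorphism $f\mapsto f_M$ of the reduced algebras, which is onto by Tietze's theorem. The Hausdorff topology on $\isG$ is generated by the sets $\{M\,;\,M\cap O\neq\emptyset\}$ and $\{M\,;\,M\cap F=\emptyset\}$, with $O$ open and $F$ closed in $\GaO$. It is the topology of the Hausdorff distance for any compatible metric on $\GaO$.

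 \subsection{Amenability}

\begin{defini}
\label{def-amen}
A handy groupoid $\Gamma$ is amenable if there are functions $g_j\geq0$ in $\Cc_c(\Gamma)$, $j\in\NM$, such that

(i) $\mu^x(g_j)\leq1$, and $\mu^x(g_j)\to1$ uniformly in $x\in\GaO$,

(ii) $\int|g_j(\gamma^{-1}\zeta)-g_j(\zeta)|\,d\mu^{r(\gamma)}(\zeta)\to0$ uniformly for $\gamma$ in compact sets.
\end{defini}

\noindent This is topological amenability in its usual form, see \cite[Proposition~2.2.13]{AR00} and \cite[Section~2]{Re15}. For the action of a countable group with F{\o}lner sets $F_j$, one may take $g_j(x,k)=1_{F_j}(k)/|F_j|$. Nothing is lost by choosing this version of amenability: for second countable locally compact Hausdorff groupoids with a Haar system, it is equivalent to Borel amenability \cite{Re15} and to measurewise amenability \cite{Kr26}.

\section{The Uniform Formula for the Norm}
\label{sect-radius}

\noindent In this Section $a=b^\ast b$ with $b\in\Aa$, so that each $\pi_x(a)$ is a positive operator. The norm of $L^1(\Gamma^x,\mu^x)$ is denoted by $\|\cdot\|_1$.

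 \subsection{Two Estimates on Powers}

\begin{lemma}
\label{lem-powers}
Let $D=1+\max_y\mu^y(|a|^2)$. For $M\in\isG$ and $n\geq3$,

(a) $|a^n|_M\leq D\,\|a_M\|^{n-2}$,

(b) $\langle\phi|\pi_x(a)\phi\rangle^n\leq\|\phi\|_1^2\;|a^n|_M$ for $x\in M$ and $\phi\in\Cc_c(\Gamma^x)$ with $\|\phi\|=1$.
\end{lemma}

\noindent {\bf Proof: }(a) Let $x\in M$. For $\gamma\in\Gamma^x$, the vector $v_\gamma=k_a(\cdot,\gamma)=\overline{k_a(\gamma,\cdot)}$ satisfies $\|v_\gamma\|^2=\mu^{s(\gamma)}(|a|^2)\leq D$ by left invariance. By eq.~\eqref{eq-kernel},
$$|a^n(\gamma)|=|k_{a^n}(x,\gamma)|=\big|\langle v_x|\pi_x(a)^{n-2}v_\gamma\rangle\big|\leq D\,\|a_M\|^{n-2}\,.$$

\noindent (b) Jensen's inequality for the spectral measure of $\phi$ gives
$$\langle\phi|\pi_x(a)\phi\rangle^n\leq\langle\phi|\pi_x(a^n)\phi\rangle\,.$$
Since $M$ is invariant, $\gamma^{-1}\eta\in\Gamma_M$ for all $\gamma,\eta\in\Gamma^x$. So the kernel of $\pi_x(a^n)$ is bounded in modulus by $|a^n|_M$, and the claim follows.
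\hfill $\Box$

 \subsection{Localization}

\noindent Amenability is used only in the next lemma, where it replaces $\|\phi\|_1^2$ by a constant.

\begin{lemma}
\label{lem-local}
Let $\Gamma$ be amenable and $\epsilon>0$. There is $C\geq1$ such that, for all $M\in\isG$ and $n\geq3$,
$$\|a_M\|\leq\epsilon+\big(C\,|a^n|_M\big)^{1/n}\,.$$
\end{lemma}

\noindent {\bf Proof: }(i) With $g_j$ as in Definition~\ref{def-amen}, set $\xi_j=\sqrt{g_j}$ and
$$h_j(\gamma)=\int\xi_j(\zeta)\,\xi_j(\gamma^{-1}\zeta)\,d\mu^{r(\gamma)}(\zeta)\,.$$
This is the untwisted convolution of $\xi_j$ with $\gamma\mapsto\xi_j(\gamma^{-1})$, so $h_j\in\Cc_c(\Gamma)$. Since $|\sqrt{uv}-u|\leq|v-u|$ for $u,v\geq0$, Definition~\ref{def-amen} shows that $h_j\to1$ uniformly on $\supp(a)$. Hence $\|a-h_j\cdot a\|_{\infty,1}\leq\epsilon$ for some $j$. Fix this $j$, drop it from the notation, and set
$$K=\supp(g)^{-1}\,,\qquad C=1+\sup_y\mu^y(K)\,.$$

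\noindent (ii) Let $x\in M$ and $\psi\in\Cc_c(\Gamma^x)$ with $\|\psi\|=1$. Cut $\psi$ into the pieces
$$\psi_\zeta(\gamma)=\xi(\gamma^{-1}\zeta)\,\psi(\gamma)\,,\qquad\zeta\in\Gamma^x\,.$$
By left invariance, $\int\xi(\gamma^{-1}\zeta)\,\xi(\eta^{-1}\zeta)\,d\mu^x(\zeta)=h(\gamma^{-1}\eta)$. For $\eta=\gamma$ this number is $\mu^{s(\gamma)}(g)\leq1$. Fubini's theorem, applied to continuous functions with compact support, therefore gives $\int\|\psi_\zeta\|^2\,d\mu^x(\zeta)\leq1$ and
\begin{equation}
\label{eq-average}
\int\langle\psi_\zeta|\pi_x(a)\psi_\zeta\rangle\,d\mu^x(\zeta)=\langle\psi|\pi_x(h\cdot a)\psi\rangle\,.
\end{equation}

\noindent (iii) The piece $\psi_\zeta$ vanishes outside $\{\gamma\in\Gamma^x\,;\,\zeta^{-1}\gamma\in K\}$, a set of measure $\mu^{s(\zeta)}(K)\leq C$. Thus $\|\psi_\zeta\|_1^2\leq C\,\|\psi_\zeta\|^2$ by the Cauchy-Schwarz inequality. Lemma~\ref{lem-powers}(b), applied to $\psi_\zeta/\|\psi_\zeta\|$ when $\psi_\zeta\neq0$, yields
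$$\langle\psi_\zeta|\pi_x(a)\psi_\zeta\rangle\leq\big(C\,|a^n|_M\big)^{1/n}\,\|\psi_\zeta\|^2\,.$$
Integrating over $\zeta$ and using (i) and (ii),
$$\langle\psi|\pi_x(a)\psi\rangle\leq\epsilon+\langle\psi|\pi_x(h\cdot a)\psi\rangle
 \leq\epsilon+\big(C\,|a^n|_M\big)^{1/n}\,.$$
As $\pi_x(a)$ is positive and $\Cc_c(\Gamma^x)$ is dense in $\Hh_x$, the supremum of the left side over $\psi$ and $x\in M$ is $\|a_M\|$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof of Theorem~\ref{th-radius}: }By scaling, let $\|a\|\leq1$, so that $t=\|a_M\|\in[0,1]$. Given $\epsilon>0$, Lemmas~\ref{lem-local} and~\ref{lem-powers}(a) give
$$C^{-1/n}(t-\epsilon)\;\leq\;|a^n|_M^{1/n}\;\leq\;D^{1/n}\,t^{1-2/n}\;\leq\;D^{1/n}\,(t+2/n)\,,$$
the last step by the inequality of arithmetic and geometric means. The constants $C$ and $D$ depend neither on $M$ nor on $n$. So the outer terms tend to $t-\epsilon$ and to $t$, uniformly in $M$. Since $\epsilon$ is arbitrary, the theorem follows.
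\hfill $\Box$

\section{Proof of Theorem~\ref{th-main}}
\label{sect-proof}

 \subsection{From Suprema to Spectra}
 \label{ssect-spec}

\noindent The two lemmas of this Section hold without amenability. The second one is the classical argument mentioned in the Introduction.

\begin{lemma}
\label{lem-sup}
For each $u\in\Cc_c(\Gamma)$, the function $M\mapsto|u|_M$ is continuous on $\isG$.
\end{lemma}

\noindent {\bf Proof: }Let $t>0$. Then $|u|_M>t$ if and only if $M$ meets the open set $r(\{|u|>t\})$, and $|u|_M<t$ if and only if $M$ misses the compact set $r(\{|u|\geq t\})$. Both conditions define open subsets of $\isG$.
\hfill $\Box$

\begin{lemma}
\label{lem-spec}
Let $M\in\isG$. If $N\mapsto\|b_N\|$ is continuous at $M$ for every $b\in\Aa$, then $\Sigma_f$ is continuous at $M$ for every normal $f\in\CG^\ast_{red}(\Gamma,\sigma)$.
\end{lemma}

\noindent {\bf Proof: }(i) The restriction maps are contractions, so the hypothesis extends by density to all $b\in\CG^\ast_{red}(\Gamma,\sigma)$. Write $S_N=\spec(f_N)$. Let $\varphi:\CM\to[0,\infty)$ be continuous, with $\varphi(0)=0$ in the non-unital case. By the functional calculus, $\max_{S_N}\varphi=\|\varphi(f)_N\|$, and this is continuous at $N=M$.

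\vspace{.1cm}

\noindent (ii) Let $\epsilon>0$. The choice $\varphi=\dist(\cdot,S_M)$ shows that $S_N$ lies within distance $\epsilon$ of $S_M$ for $N$ near $M$. Conversely, cover $S_M$ by finitely many open discs $B$ of radius $\epsilon$ centered in $S_M$. Each of them meets $S_N$ for $N$ near $M$. Indeed, if the algebra is non-unital and $0\in B$, this holds because $0\in S_N$. In all other cases it follows from the choice $\varphi=\dist(\cdot,\CM\setminus B)$. Hence the Hausdorff distance between $S_N$ and $S_M$ is at most $2\epsilon$ for $N$ near $M$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof of Theorem~\ref{th-main}: }Let $b\in\Aa$. By Theorem~\ref{th-radius} and Lemma~\ref{lem-sup}, the function $M\mapsto\|b_M\|^2=\|(b^\ast b)_M\|$ is a uniform limit of continuous functions. It is therefore continuous, and Lemma~\ref{lem-spec} applies at every $M$.
\hfill $\Box$

 \subsection{Beyond Amenability: a Complement}
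 \label{ssect-beyond}

\noindent In \cite[Remark~1]{BBdN18} it is observed that amenability can be replaced by the equality of full and reduced norms. This variant also has a short proof. By the Gelfand-Naimark theorem, the full norm of \cite[Section~2.5]{BBdN18} is the largest $C^\ast$-seminorm dominated by $\|\cdot\|_{\infty,1}$.

\begin{proposi}
\label{prop-full}
Let $\Gamma$ be handy, and let $M\in\isG$ be such that the full and the reduced norms agree on the twisted convolution algebra $\Cc_c(\Gamma_M)$. Then $\Sigma_f$ is continuous at $M$ for every normal $f\in\CG^\ast_{red}(\Gamma,\sigma)$.
\end{proposi}

\noindent {\bf Proof: }Let $M_i\to M$ be a convergent sequence. By Lemma~\ref{lem-spec}, it is enough to show that $\|b_{M_i}\|\to\|b_M\|$ for $b\in\Aa$.

\vspace{.1cm}

\noindent (i) Let $a=b^\ast b$ and $\ell=\liminf_i\|a_{M_i}\|$. For $x\in M$ and a unit vector $\phi\in\Cc_c(\Gamma^x)$, Lemmas~\ref{lem-powers} and~\ref{lem-sup} give
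$$\langle\phi|\pi_x(a)\phi\rangle^n\leq\|\phi\|_1^2\,\lim_i|a^n|_{M_i}\leq\|\phi\|_1^2\,D\,\ell^{\,n-2}\,.$$
Taking $n$-th roots and letting $n\to\infty$ shows that $\langle\phi|\pi_x(a)\phi\rangle\leq\ell$. Hence $\|a_M\|\leq\ell$, that is, $\|b_M\|\leq\liminf_i\|b_{M_i}\|$.

\vspace{.1cm}

\noindent (ii) The formula $p(b)=\limsup_i\|b_{M_i}\|$ defines a $C^\ast$-seminorm on $\Aa$. Since $\|b_N\|_{\infty,1}$ is the maximum over $N$ of a continuous function on $\GaO$, it is continuous in $N$. Thus $p(b)\leq\|b_M\|_{\infty,1}$. Consequently $p$ descends along the surjection $b\mapsto b_M$ to a $C^\ast$-seminorm on $\Cc_c(\Gamma_M)$ dominated by $\|\cdot\|_{\infty,1}$. So $p(b)$ is at most the full norm of $b_M$, which equals $\|b_M\|$ by assumption.
\hfill $\Box$

\begin{rem}
{\em The equality of norms has to be assumed for $\Gamma_M$, as in \cite[Section~4.2]{BBdN18}, and not only for $\Gamma$. Willett's groupoid \cite{Wil15} has equal full and reduced norms. It is a bundle of groups over $\NM\cup\{\infty\}$, with the free group on two generators at $\infty$ and finite quotients of it elsewhere. The sum of the generators and their inverses has reduced norm $4$ on each finite fiber, but $2\sqrt3$ at $\infty$ \cite{Ke59}. Its spectrum is therefore discontinuous at $M=\{\infty\}$.}
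\hfill $\Box$
\end{rem}

\begin{thebibliography}{CTWY08}

\bibitem[AR00]{AR00} C.~Anantharaman-Delaroche, J.~Renault, {\em Amenable groupoids}, Monogr. Enseign. Math. {\bf 36}, Geneva, 2000.

\bibitem[AMS90]{AMS90} J.~Avron, P.~H.~M.~van Mouche, B.~Simon, {\em On the measure of the spectrum for the almost Mathieu operator}, Comm. Math. Phys. {\bf 132} (1990), 103--118.

\bibitem[Bec16]{Bec16} S.~Beckus, {\em Spectral approximation of aperiodic Schr\"odinger operators}, PhD thesis, Jena, 2016, arXiv:1610.05894.

\bibitem[Bec26]{Bec26} S.~Beckus, {\em The butterflies' effects}, arXiv:2605.27150.

\bibitem[BB16]{BB16} S.~Beckus, J.~Bellissard, {\em Continuity of the spectrum of a field of self-adjoint operators}, Ann. Henri Poincar\'e {\bf 17} (2016), 3425--3442.

\bibitem[BBC19]{BBC19} S.~Beckus, J.~Bellissard, H.~Cornean, {\em H\"older continuity of the spectra for aperiodic Hamiltonians}, Ann. Henri Poincar\'e {\bf 20} (2019), arXiv:1901.07789.

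\bibitem[BBdN18]{BBdN18} S.~Beckus, J.~Bellissard, G.~De~Nittis, {\em Spectral continuity for aperiodic quantum systems I. General theory}, J. Funct. Anal. {\bf 275} (2018), 2917--2977, arXiv:1709.00975.

\bibitem[BT21]{BT21} S.~Beckus, A.~Takase, {\em Spectral estimates of dynamically-defined and amenable operator families}, arXiv:2110.05763.

\bibitem[BH14]{BH14} J.~H.~Brown, A.~an Huef, {\em Decomposing the $C^\ast$-algebras of groupoid extensions}, Proc. Amer. Math. Soc. {\bf 142} (2014), 1261--1274.

\bibitem[CDFK25]{CDFK25} S.~Chakraborty, M.~Donvil, F.~Flores, M.~Klisse, {\em Kesten's criterion for discrete probability measure-preserving groupoids}, arXiv:2512.09507.

\bibitem[CTWY08]{CTWY08} X.~Chen, R.~Tessera, X.~Wang, G.~Yu, {\em Metric sparsification and operator norm localization}, Adv. Math. {\bf 218} (2008), 1496--1511.

\bibitem[FH25]{FH25} R.~Fulsche, R.~Hagger, {\em Fredholm operators on abelian phase spaces}, arXiv:2511.18175.

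\bibitem[Ka51]{Ka51} I.~Kaplansky, {\em The structure of certain operator algebras}, Trans. Amer. Math. Soc. {\bf 70} (1951), 219--255.

\bibitem[Ke59]{Ke59} H.~Kesten, {\em Symmetric random walks on groups}, Trans. Amer. Math. Soc. {\bf 92} (1959), 336--354.

\bibitem[Kr26]{Kr26} J.~Kranz, {\em Topological and measurewise amenability for locally compact groupoids}, arXiv:2611.10010.

\bibitem[LR01]{LR01} N.~P.~Landsman, B.~Ramazan, {\em Quantization of Poisson algebras associated to Lie algebroids}, Contemp. Math. {\bf 282} (2001), 159--192.

\bibitem[MS24]{MS24} M.~Magee, M.~de la Salle, {\em Strong asymptotic freeness of Haar unitaries in quasi-exponential dimensional representations}, arXiv:2409.03626.

\bibitem[Re80]{Re80} J.~Renault, {\em A groupoid approach to $C^\ast$-algebras}, Lecture Notes in Math. {\bf 793}, Springer, 1980.

\bibitem[Re15]{Re15} J.~Renault, {\em Topological amenability is a Borel property}, Math. Scand. {\bf 117} (2015), 5--30, arXiv:1302.0636.

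\bibitem[Ri89]{Ri89} M.~A.~Rieffel, {\em Continuous fields of $C^\ast$-algebras coming from group cocycles and actions}, Math. Ann. {\bf 283} (1989), 631--643.

\bibitem[Ro03]{Ro03} J.~Roe, {\em Lectures on coarse geometry}, Univ. Lecture Ser. {\bf 31}, Amer. Math. Soc., 2003.

\bibitem[Sa14]{Sa14} H.~Sako, {\em Property A and the operator norm localization property for discrete metric spaces}, J. Reine Angew. Math. {\bf 690} (2014), 207--216, arXiv:1203.5496.

\bibitem[Wil15]{Wil15} R.~Willett, {\em A non-amenable groupoid whose maximal and reduced $C^\ast$-algebras are the same}, M\"unster J. Math. {\bf 8} (2015), 241--252.

\end{thebibliography}

\end{document}
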